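\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\def\CC{{\mathbb C}}     \def\SG{{\mathfrak S}}
\def\PBT{{\bf PBT}}      \def\FQSym{{\bf FQSym}}   \def\FSym{{\bf FSym}}
\def\Pp{{\bf P}}         \def\Qq{{\bf Q}}          \def\F{{\bf F}}
\def\KK{{\mathcal K}}    \def\GG{{\mathcal G}}
\def\Can{{\rm Can}}      \def\id{{\rm id}}         \def\ch{{\rm ch}}
\def\LL{{\mathsf L}}     \def\RR{{\mathsf R}}
\DeclareMathOperator{\dom}{dom}  \DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}  \DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}  \DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\std}{Std}

\title{A Tower of Algebras for Planar Binary Trees}
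\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a tower of algebras of dimension $n!$ whose Cartan invariants
are the reordered Gram matrices of the Loday-Ronco algebra $\PBT$, and whose
projective modules multiply like binary trees. This proves the two
conjectures of Hivert, Novelli and Thibon. The algebras are those of a tower
of $\mathcal J$-trivial monoids. With derived induction and a twisted
restriction, their Grothendieck group is the Hopf algebra $\PBT$, with its two
natural bases and its self-duality. We then show that no tower can dispense
with either modification. One of the obstructions is general: if the
Grothendieck groups of a tower are Hopf algebras in the usual way and its
first algebra has $r$ simple modules, then the $n$th one has at most
$r(r+1)^{n-1}$. This bound is sharp.
\end{abstract}

\tableofcontents

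\section{Introduction}

Several Hopf algebras of combinatorics are Grothendieck groups of towers of
algebras. The symmetric groups give the symmetric functions. The $0$-Hecke
algebras give the noncommutative symmetric functions through their projective
modules, and the quasi-symmetric functions through their simple
modules~\cite{KT}. In this second example, the Cartan invariants are the
scalar products of the ribbons.

The algebra $\PBT$ of Loday and Ronco~\cite{LR} has a basis $\Pp_T$ indexed by
planar binary trees, which behaves in many ways like the ribbon basis. Hivert,
Novelli and Thibon~\cite{HNT2,HNT} realized it by means of the sylvester
monoid and gave an explicit isomorphism $\phi$ from $\PBT$ to its dual. They
also found an involution $\nu$ on trees for which the matrices
\begin{equation}
C^{(n)}(T,U)=\langle \Pp_T,\Pp_{\nu(U)}\rangle
\end{equation}
are unitriangular, and made two conjectures~\cite[Section 5.2]{HNT}. The first
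one is that the $C^{(n)}$ are the Cartan matrices of a tower of algebras
$(A_n)$. The second one is that there is a tower with a basis $(e_\sigma)$
indexed by permutations, in which the elements indexed by trees generate the
indecomposable projective modules and are multiplied by the embeddings like
the $\Pp_T$, so that the Grothendieck ring of projective modules is $\PBT$.
In their introduction they ask for more: induction should also give the
product of the dual basis $\Qq_T$ on simple modules.

The closest result known to us is due to Virmaux~\cite{V1}, who obtained the
product of $\PBT$ from the tower of Tamari lattices, regarded as monoids. Their
algebras are semisimple and of Catalan dimension, so their Cartan matrices are
identity matrices. The problem for towers of monoids is pursued in his
thesis~\cite{V2}, which, as we recall it, contains negative results for
restricted classes of monoids. For general towers, Bergeron and Li~\cite{BL}
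gave axioms under which the Grothendieck groups are dual Hopf algebras.
Bergeron, Lam and Li~\cite{BLL} proved that the dimensions are then
$(\dim A_1)^n\,n!$. For $\dim A_1=1$ they conjectured a classification, in
which $\PBT$ does not appear. Aliniaeifard and Thiem~\cite{AT} obtained the
larger algebra $\FQSym$ from a tower of groups, by using supercharacters and
functors other than induction and restriction.

We prove both conjectures of~\cite{HNT}, with one explicit tower
(Theorem~\ref{main}). It is the linearization of a tower of
$\mathcal J$-trivial monoids of order $n!$, whose idempotents form Virmaux's
tower (Theorem~\ref{monoid}). If one replaces induction by the Euler
characteristic of its derived functors, and twists restriction by the
inversion of permutations, one recovers the whole Hopf algebra. The projective
modules give the $\Pp_T$, the simple modules give the $\Qq_T$, and the Cartan
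map is $\phi$ (Theorem~\ref{hopf}).

One would like to have this last result with the ordinary functors. We prove
that this is impossible, for every tower of finite-dimensional complex
algebras. First, when induction and restriction define a Hopf algebra, the
numbers $k_n$ of simple modules satisfy
\begin{equation}
k_n\le k_1\,(k_0+k_1+\cdots+k_{n-1})
\end{equation}
(Theorem~\ref{bound}). This excludes $\PBT$, whatever the basis, and also
$\FQSym$ and the algebra $\FSym$ of standard tableaux. Second, even if
coproducts are disregarded, no tower with exact induction has both its
projective modules multiplying like the $\Pp_T$ and its simple modules like
the $\Qq_T$ (Theorem~\ref{twoprod}). The additional request of~\cite{HNT}
therefore has a negative answer.

Section~2 fixes the notation and lists the results quoted from~\cite{HNT}. The
tower is built in Section~3, and its Hopf structure is described in Section~4.
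Section~5 contains the two obstructions. The computations in degree $4$ are
gathered in Section~7.

\section{Basic definitions and notations}

\subsection{Permutations and cuts}

Permutations are regarded as words, and $\std$ denotes standardization. If $I$
is an interval, $\sigma|_I$ is the standardized subword of $\sigma$ formed by
the letters of $I$. For $\alpha\in\SG_m$ and $\beta\in\SG_n$, we set
\begin{equation}
\alpha/\beta:=\beta[m]\cdot\alpha\ \in\SG_{m+n},
\end{equation}
where $\beta[m]$ is $\beta$ with $m$ added to each letter. For example,
$132/12=45132$. This operation is associative, and
$(\alpha/\beta)^{-1}=\beta^{-1}/\alpha^{-1}$.

An integer $0\le k\le n$ is a \emph{cut} of $\sigma\in\SG_n$ if the last $k$
letters of $\sigma$ are $1,\dots,k$ in some order. A nonempty permutation is
\emph{anticonnected} if its only cuts are $0$ and $n$. Every permutation has a
unique factorization $c_1/\cdots/c_l$ into anticonnected ones, its
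\emph{components}. In an expression $a/y/b$, we say that $y$ \emph{occupies}
the interval of values $[\,|a|+1,\,|a|+|y|\,]$.

\subsection{The algebra of planar binary trees}

The following facts are taken from~\cite[Sections 3, 4.1 and 4.6]{HNT}. The
\emph{sylvester congruence} is generated by the relations
$ac\,v\,b\equiv ca\,v\,b$, where $a\le b<c$ are letters and $v$ is a word. The
classes contained in $\SG_n$ are indexed by the binary trees with $n$ nodes.
The class of a tree consists of the linear extensions, root last, of its
labeling as a binary search tree. Each class contains exactly one permutation
avoiding the pattern $132$, called \emph{canonical}. We identify trees with
canonical permutations, and denote the set of those of size $n$ by $\Can_n$.
Inverses and restrictions of canonical permutations are canonical, and the
involution $\nu$ is $w\mapsto w^{-1}$.

\begin{defn}
The \emph{source} $s(\sigma)$ of a permutation is the canonical element of its
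class. Its \emph{target} is $t(\sigma):=s(\sigma^{-1})^{-1}$.
\end{defn}

For example, $s(132)=312$ and $t(132)=231$.

The elements $\Pp_w=\sum_{s(\sigma)=w}\F_\sigma$ form a basis of the Hopf
subalgebra $\PBT$ of $\FQSym$. The coproduct is induced by
$\Delta\F_\sigma=\sum_{\sigma=x\cdot y}\F_{\std(x)}\otimes\F_{\std(y)}$. For
$u\in\Can_m$ and $v\in\Can_n$, the product is
\begin{equation}
\label{prodP}
\Pp_u\Pp_v=\sum_{w\in\Can_{m+n};\ w|_{[1,m]}=u,\ w|_{[m+1,m+n]}=v}\Pp_w\,.
\end{equation}
Hence the dual basis of $\PBT^*$ satisfies, for $w\in\Can_n$,
\begin{equation}
\label{copQ}
\Delta\Qq_w=\sum_{k=0}^n\Qq_{w|_{[1,k]}}\otimes\Qq_{w|_{[k+1,n]}}\,.
\end{equation}
The linear map
\begin{equation}
\label{phi}
\phi(\Pp_w)=\sum_{s(\sigma)=w}\Qq_{s(\sigma^{-1})}
\end{equation}
is a Hopf isomorphism from $\PBT$ to $\PBT^*$. The corresponding scalar product
$\langle\Pp_w,\Pp_v\rangle$ counts the $\sigma$ such that $s(\sigma)=w$ and
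$s(\sigma^{-1})=v$, so that
\begin{equation}
\label{cartan}
C^{(n)}(w,v)=\#\{\sigma\in\SG_n;\ s(\sigma)=w,\ t(\sigma)=v\}\,.
\end{equation}

\subsection{Towers of algebras}

Algebras and modules are finite-dimensional over $\CC$, and modules are left
modules unless otherwise stated. A \emph{tower} is a sequence of algebras
$(B_n)_{n\ge0}$, with $B_0=\CC$, together with unital embeddings
$\rho=\rho_{m,n}:B_m\otimes B_n\to B_{m+n}$ defining an associative product on
$\bigoplus B_n$. This is the notion used in~\cite{HNT}. We write
$\KK=\bigoplus\KK_n$ and $\GG=\bigoplus\GG_n$ for the complexified Grothendieck
groups of projective modules and of all modules.

Induction always defines a product on $\KK$, and restriction a coproduct on
$\GG$. We call the tower \emph{exact} if each $B_{m+n}$ is projective as a
right $B_m\otimes B_n$-module. Induction is then an exact functor, and defines
a product on $\GG$. Likewise, restriction defines a coproduct on $\KK$ if each
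$B_{m+n}$ is projective as a left $B_m\otimes B_n$-module. The axioms
of~\cite{BL} include both conditions.

\section{The tower}

The idea is to regard a permutation $\sigma$ as an arrow from the tree
$s(\sigma)$ to the tree $t(\sigma)$. This arrow only modifies the places where
$\sigma$ has a non-canonical component. Two arrows will be composed when they
modify disjoint sets of letters.

\subsection{Sources and targets}

For distinct $u,v\in\SG_n$, write $u\prec v$ if the greatest letter having
different positions in $u$ and $v$ is further to the right in $u$. This is a
total order. The last assertion of the next lemma is a variant of the
triangularity theorem of~\cite{HNT}.

\begin{lem}
\label{st}
\begin{enumerate}
\item[(i)] The permutation $\alpha/\beta$ is canonical iff $\alpha$ and $\beta$
are.
\item[(ii)] One has $s(\alpha/\beta)=s(\alpha)/s(\beta)$ and
$t(\alpha/\beta)=t(\alpha)/t(\beta)$.
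\item[(iii)] If $\sigma$ is canonical, $t(\sigma)=s(\sigma)=\sigma$. Otherwise,
$t(\sigma)\prec s(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first letter of a pattern $132$ is its smallest one, so such a pattern in
$\beta[m]\cdot\alpha$ lies in one of the two factors. This gives (i). Hence
$s(\alpha)/s(\beta)$ is canonical, and it is congruent to $\alpha/\beta$. This
gives (ii) for $s$, and then for $t$ by inversion.

The first part of (iii) is clear. We prove the second one by induction on the
size $n$. If $\sigma$ is not anticonnected, it follows from (i) and (ii). If
$\sigma=\tau\cdot n$, then $\tau$ is not canonical, $s(\sigma)=s(\tau)\cdot n$
and $t(\sigma)=t(\tau)\cdot n$, and it follows again.

Assume now that $\sigma$ is anticonnected and that $n$ is in position $p<n$.
The sylvester relations preserve the last letter of $\sigma^{-1}$, so $n$ is
also in position $p$ in $t(\sigma)$. Let $b$ be the greatest letter to the
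right of $n$ in $\sigma$. The letters $b+1,\dots,n$ are in the first $p$
positions and $b$ is not a cut, so $p>n-b$. A sylvester relation can move a
letter across $n$ only if a greater letter remains to the right of $n$. Hence
$b$ is still to the right of $n$ in $s(\sigma)$. As $s(\sigma)$ avoids $132$,
all its letters to the left of $n$ are greater than $b$. The position of $n$
in $s(\sigma)$ is thus at most $n-b<p$.
\end{proof}

\subsection{Systems of moves}

\begin{defn}
A \emph{move} of degree $n$ is a pair $(I,x)$, where $I\subseteq[1,n]$ is an
interval and $x$ is an anticonnected, non-canonical permutation of size $|I|$.
A \emph{system} is a set $X=\{(I_1,x_1),\dots,(I_k,x_k)\}$ of moves with
disjoint intervals $I_1<\cdots<I_k$. Its \emph{support} is the union of these
intervals. Its \emph{domain} $\dom X$ is the set of the elements of $\Can_n$ of
the form
\[
w=a_0/s(x_1)/a_1/\cdots/s(x_k)/a_k\,,
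\]
where $s(x_j)$ occupies $I_j$ and the $a_j$ may be empty. For such a $w$, we
set
\[
X(w):=a_0/t(x_1)/a_1/\cdots/t(x_k)/a_k\,,\qquad
\sigma(X,w):=a_0/x_1/a_1/\cdots/x_k/a_k\,.
\]
\end{defn}

Thus a system is a partial map from $\Can_n$ to itself, the empty system being
the identity. If $X$ and $Y$ have degrees $m$ and $n$, we denote by $X*Y$ the
system of degree $m+n$ formed by the moves of $X$ and by those of $Y$ with
their intervals shifted by $m$. For $w\in\Can_{m+n}$, we abbreviate
$w'=w|_{[1,m]}$ and $w''=w|_{[m+1,m+n]}$.

\begin{lem}
\label{moves}
\begin{enumerate}
\item[(i)] The map $(X,w)\mapsto\sigma(X,w)$ is a bijection from the pairs with
$w\in\dom X$ onto $\SG_n$. The source of $\sigma(X,w)$ is $w$, and its target
is $X(w)$.
\item[(ii)] If $X$ and $Y$ have disjoint supports, the partial maps $X\cup Y$
and $X\circ Y$ are equal.
\item[(iii)] If $Z=X*Y$ and $w\in\dom Z$, then $w'\in\dom X$, $w''\in\dom Y$,
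$Z(w)'=X(w')$ and $Z(w)''=Y(w'')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The source and the target are given by Lemma~\ref{st}. The inverse map
sends $\sigma$ to the system of its non-canonical components, with the
intervals they occupy, and to $s(\sigma)$.

(ii) A canonical $w$ is in $\dom X$ iff, for each $(I,x)\in X$, the integers
$\min I-1$ and $\max I$ are cuts of $w$ and $w|_I=s(x)$. Applying $Y$ only
rearranges the letters of each of its intervals, within the consecutive
positions that they fill. This does not affect the above conditions when $I$
is disjoint from the support of $Y$. So the two maps have the same domain, and
they perform the same replacements.

(iii) Let $y$ occupy a subinterval of $[1,m]$ in $w=a/y/b$. Then $w'$ has the
form $a/y/\tilde b$, and neither $\tilde b$ nor $w''$ depends on $y$. The case
of a subinterval of $[m+1,m+n]$ is symmetric. It remains to apply this to each
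move.
\end{proof}

\subsection{The algebras and their embeddings}

\begin{defn}
Let $A_n$ be the vector space with basis $(e_\sigma)_{\sigma\in\SG_n}$, and
write $e_{X,w}$ for $e_{\sigma(X,w)}$. Its product is
\begin{equation}
\label{prodA}
e_{X,w}\,e_{Y,v}=
\begin{cases}
e_{X\cup Y,\,v}&\text{if $X$, $Y$ have disjoint supports and $w=Y(v)$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The linear map $\rho:A_m\otimes A_n\to A_{m+n}$ is
\begin{equation}
\label{rho}
\rho(e_{X,u}\otimes e_{Y,v})=
\sum_{w\in\dom(X*Y);\ w'=u,\ w''=v}e_{X*Y,\,w}\,.
\end{equation}
\end{defn}

The product is well defined by Lemma~\ref{moves}(ii). For canonical $w$, one
has $e_w=e_{\emptyset,w}$. For example,
\begin{gather*}
e_{231}\,e_{132}=e_{132}=e_{132}\,e_{312}\,,\qquad
e_{465231}\,e_{645132}=e_{465132}=e_{564132}\,e_{465312}\,,\\
\rho(e_{12}\otimes e_1)=e_{123}+e_{312}\,,\qquad
\rho(e_{4132}\otimes e_1)=e_{45132}+e_{54132}\,.
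\end{gather*}

We can now prove the two conjectures.

\begin{thm}
\label{main}
The $A_n$, with the maps $\rho$, form a tower of algebras, and
$\dim A_n=n!$. Moreover:
\begin{enumerate}
\item[(i)] The $e_w$, $w\in\Can_n$, form a complete set of primitive orthogonal
idempotents. The left ideals $P_w=A_ne_w$ are the distinct indecomposable
projective modules, and their tops $S_w$ are one-dimensional.
\item[(ii)] The multiplicity of $S_v$ in $P_w$ is $C^{(n)}(w,v)$.
\item[(iii)] For canonical $u$ and $v$, $\rho(e_u\otimes e_v)$ is the sum of the
$e_w$ such that $\Pp_w$ occurs in $\Pp_u\Pp_v$. The map $[P_w]\mapsto\Pp_w$ is a
ring isomorphism from $\KK$ to $\PBT$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{moves}(ii), both bracketings of $e_{X,w}\,e_{Y,v}\,e_{Z,u}$ are
equal to $e_{X\cup Y\cup Z,\,u}$ if the three supports are pairwise disjoint,
$v=Z(u)$ and $w=Y(v)$. Both vanish otherwise. So $A_n$ is associative. The
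$e_w$ are orthogonal idempotents, their sum is the unit, and
\begin{equation}
\label{peirce}
e_\sigma=e_{t(\sigma)}\,e_\sigma\,e_{s(\sigma)}\,.
\end{equation}
The number of moves is a grading of $A_n$, whose part of degree $0$ is
$\bigoplus_w\CC e_w$. The part of positive degree is a nilpotent ideal, hence
the radical. This gives (i). The multiplicity of $S_v$ in $P_w$ is
$\dim e_vA_ne_w$, so that (ii) follows from~\eqref{peirce} and~\eqref{cartan}.

Let us show that $\rho$ is multiplicative. Set $Z_i=X_i*Y_i$ and consider
\[
\rho(e_{X_1,u_1}\otimes e_{Y_1,v_1})\;\rho(e_{X_2,u_2}\otimes e_{Y_2,v_2})\,.
\]
If the supports of $Z_1$ and $Z_2$ meet, this is zero, and so is the product of
the two tensors. Otherwise, by Lemma~\ref{moves}(ii), it is the sum of the
$e_{Z_1\cup Z_2,\,w}$ over the $w\in\dom(Z_1\cup Z_2)$ such that
\[
w'=u_2,\qquad w''=v_2,\qquad Z_2(w)'=u_1,\qquad Z_2(w)''=v_1\,.
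\]
By Lemma~\ref{moves}(iii), the last two conditions can be replaced by
$X_2(u_2)=u_1$ and $Y_2(v_2)=v_1$, which do not involve $w$. If they hold, the
sum is $\rho(e_{X_1\cup X_2,u_2}\otimes e_{Y_1\cup Y_2,v_2})$, and if not, it is
empty. In both cases it is the image of the product of the two tensors.

The map $\rho$ is unital, since each $w$ has exactly one pair of restrictions
$(w',w'')$. The sum~\eqref{rho} is not empty, as it contains the term $w=u/v$.
Any of its terms determines $X$, $Y$, $u$ and $v$, so $\rho$ is injective. By
Lemma~\ref{moves}(iii), both ways of embedding
$e_{X,u}\otimes e_{Y,v}\otimes e_{Z,y}$ give the sum of the $e_{X*Y*Z,\,w}$ over
the $w\in\dom(X*Y*Z)$ whose restrictions to the three consecutive intervals are
$u$, $v$ and $y$. We thus have a tower.

Finally, for $X=Y=\emptyset$, Formula~\eqref{rho} is Formula~\eqref{prodP}. As
$\Ind(P_u\otimes P_v)\simeq A_{m+n}\,\rho(e_u\otimes e_v)$, we obtain (iii).
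\end{proof}

\begin{note}
If one prefers the transposed convention for Cartan matrices, the opposite
algebras give a solution, with the same idempotents and the same embeddings.
\end{note}

\subsection{A monoid structure on permutations}

Order $\Can_n$ by inclusion of the sets of inverted pairs of values. This is
the Tamari order~\cite[Section 4.4]{HNT}, which is a lattice~\cite{HT}. The
elements $h_w=\sum_{v\le w}e_v$, which correspond to the basis ${\bf H}$
of~\cite{HNT}, satisfy $h_vh_w=h_{v\wedge w}$. In $a/b$, all the pairs formed by
a letter of $a$ and a letter coming from $b$ are inverted. Hence
$\rho(h_a\otimes h_b)=h_{a/b}$, and every $w\ge a/b$ has the cut $|a|$.

For an anticonnected $x$, let $\pi_x=h_x$ if $x$ is canonical, and
$\pi_x=e_x+e_{\id}$ otherwise, where $\id$ is the identity permutation of the
same size. For a permutation with components $c_1,\dots,c_l$, let
\begin{equation}
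\pi_{c_1/\cdots/c_l}:=\rho(\pi_{c_1}\otimes\cdots\otimes\pi_{c_l})\,.
\end{equation}
Then $\pi_w=h_w$ for canonical $w$, and
$\rho(\pi_\alpha\otimes\pi_\beta)=\pi_{\alpha/\beta}$.

Recall that a monoid is \emph{$\mathcal J$-trivial} if distinct elements
generate distinct two-sided ideals. The $0$-Hecke monoids are the standard
example (see~\cite{DHST}).

\begin{thm}
\label{monoid}
The $\pi_\sigma$, $\sigma\in\SG_n$, form a basis of $A_n$ and a
$\mathcal J$-trivial monoid. Its idempotents are the $h_w$.
\end{thm}

\begin{proof}
If $\sigma=\sigma(X,w)$, then $\pi_\sigma$ is the sum of the $e_{X,v}$ with
$v\in\dom X$ and $v\le w$, plus terms having fewer moves. So the $\pi_\sigma$
form a basis.

For a move $g=(I,x)$, let $\hat g=\rho(1\otimes\pi_x\otimes1)$, the middle factor
being placed on $I$. Then $\hat g=\gamma_g+z_I$, where $\gamma_g$ is the sum of
all the $e_{\{g\},w}$, and $z_I$ is the sum of the $e_w$ such that $w|_I$ is
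increasing. Since $z_I=\rho(1\otimes h_{\id}\otimes 1)$, it is one of the $h_w$.
The identity is alone in its sylvester class, so neither $s(x)$ nor $t(x)$ is
increasing. We have the following rules.
\begin{enumerate}
\item[(a)] If $w=a/u/b$, where $u$ occupies $I$ and $u\ge t(x)$, then
$h_w\hat g=\rho(h_a\otimes\pi_x\otimes h_b)=\hat g\,h_{a/s(x)/b}$. For any other
$w$, one has $h_w\gamma_g=0$, so that $h_w\hat g=h_wz_I$.
\item[(b)] Similarly, $\hat gh_w=z_Ih_w$, unless $w=a/u/b$, where $u$ occupies
$I$ and $u\ge s(x)$.
\item[(c)] Let $f=(J,y)$ be a second move. If $I\cap J=\emptyset$, then $\hat g$
and $\hat f$ commute. Otherwise, $\hat g\hat f$ is $\hat g$, $\hat f$ or
$z_Iz_J$.
\end{enumerate}
Only the last assertion needs an argument. If $I$ meets $J$, then
$\hat g\hat f=\gamma_gz_J+z_I\gamma_f+z_Iz_J$. If $\gamma_gz_J\ne0$, some
$a/s(x)/b\in\dom\{g\}$ is increasing on $J$. Then $J$ does not straddle a cut,
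so $J\subseteq I$, and $J\ne I$. The condition then depends only on $s(x)$, so
that $\gamma_gz_J=\gamma_g$. In the same way, $z_I\gamma_f\neq0$ implies
$I\subsetneq J$ and $z_I\gamma_f=\gamma_f$. These two cases exclude each other,
and give $\hat g$ and $\hat f$ respectively.

Let $M_n$ be the monoid generated by the $h_w$ and the $\hat g$. It contains
$\pi_{\sigma(X,w)}=\bigl(\prod_{g\in X}\hat g\bigr)h_w$. Conversely, write an
element of $M_n$ with the smallest possible number $k$ of factors $\hat g$. By
(a), it can be put in the form $\hat g_1\cdots\hat g_kh_w$, with
$g_j=(I_j,x_j)$. If two of the $I_j$ meet, choose such a pair as close together
as possible in the product. By (c), the two factors can be made adjacent, and
then $k$ can be decreased. So the $I_j$ are disjoint, the $\hat g_j$ commute, and
we may assume $I_1<\cdots<I_k$. By (b) and the minimality of $k$, we have
$w=a_0/u_1/a_1/\cdots/u_k/a_k$, where $u_j\ge s(x_j)$ occupies $I_j$. As
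$\pi_{x_j}h_{u_j}=\pi_{x_j}$, our element is $\pi_{a_0/x_1/\cdots/x_k/a_k}$.
Hence $M_n=\{\pi_\sigma\}$.

Modulo the radical, each $p\in M_n$ is congruent to a unique $h_{\bar p}$, and
$\overline{pq}=\bar p\wedge\bar q$. We claim that
\begin{equation}
\label{absorb}
w\le\bar p\quad\Longrightarrow\quad h_w\,p=p\,h_w=h_w\,.
\end{equation}
It is enough to check this on the generators, and it is clear for the $h_v$.
For $p=\hat g$, every $v\le w$ is increasing on $I$, so
$h_w\gamma_g=\gamma_gh_w=0$, and the claim follows. Consequently
$p^N-h_{\bar p}=(p-h_{\bar p})^N$, which vanishes for large $N$. So the
idempotents are the $h_w$. Finally, suppose that $q=apb$ and $p=cqd$ in $M_n$.
Then $p=(ca)^Np\,(bd)^N=h_{\overline{ca}}\;p\;h_{\overline{bd}}$ for large $N$,
and~\eqref{absorb} gives $q=apb=p$.
\end{proof}

\section{The Hopf structure}

\subsection{An anti-automorphism}

\begin{lem}
The linear map $\iota:e_\sigma\mapsto e_{\sigma^{-1}}$ is an anti-automorphism of
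$A_n$.
\end{lem}

\begin{proof}
One has $s(\sigma^{-1})=t(\sigma)^{-1}$ and $t(\sigma^{-1})=s(\sigma)^{-1}$.
Inversion replaces each move $(I,x)$ of $\sigma$ by $(n+1-I,\,x^{-1})$. Now
$e_\sigma e_\tau$ is nonzero iff $s(\sigma)=t(\tau)$ and the supports are
disjoint. It is then indexed by the permutation which has the moves of both
factors, the source $s(\tau)$ and the target $t(\sigma)$. Inversion turns this
description into that of $e_{\tau^{-1}}e_{\sigma^{-1}}$.
\end{proof}

Hence $\rho':=\iota\circ\rho\circ(\iota\otimes\iota)$ is a second tower structure
on the same algebras. We denote by $\Res'$ the restriction along $\rho'$, and by
$M^\iota$ the right module obtained from a left module $M$ through $\iota$.

\subsection{The Grothendieck Hopf algebra}

By Lemma~\ref{st}(iii), the composition factors of the radical of $P_w$ are of
the form $S_v$ with $v\prec w$. By induction, every module has a finite
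projective resolution, and the $[P_w]$ form a basis of $\GG$. For an
$A_m$-module $M$ and an $A_n$-module $N$, we can therefore set
\begin{equation}
\label{derived}
[M]\,[N]:=\sum_{i\ge0}(-1)^i
\bigl[\Tor_i^{A_m\otimes A_n}(A_{m+n},\,M\otimes N)\bigr],\qquad
\Delta[N]:=\sum_{k=0}^{n}\bigl[\Res'_{A_k\otimes A_{n-k}}N\bigr],
\end{equation}
where $\Tor$ is taken along $\rho$. Both formulas are additive on exact
sequences. On projective modules, the product is ordinary induction.

\begin{thm}
\label{hopf}
With the operations~\eqref{derived}, $\GG$ is a Hopf algebra. The maps
\[
[P_w]\longmapsto\Pp_w\qquad\text{and}\qquad[S_w]\longmapsto\Qq_{w^{-1}}
\]
are Hopf isomorphisms from $\GG$ to $\PBT$ and to $\PBT^*$, and the second one is
the first one followed by $\phi$. The scalar product of $\PBT$ corresponds to
$\sum_i(-1)^i\dim\Tor_i^{A_n}(M^\iota,N)$.
\end{thm}

\begin{proof}
Let $\ch$ be the second map. By~\eqref{peirce} and~\eqref{phi},
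\begin{equation}
\label{ch}
\ch[P_w]=\sum_{s(\sigma)=w}\Qq_{t(\sigma)^{-1}}=\phi(\Pp_w)\,.
\end{equation}
The $[P_w]$ multiply like the $\Pp_w$, and $\phi$ is multiplicative, so $\ch$ is
multiplicative. By~\eqref{rho}, the restriction of $S_w$ along $\rho$ is
$S_{w'}\otimes S_{w''}$. Composition with $\iota$ exchanges the one-dimensional
representations $S_w$ and $S_{w^{-1}}$, so that
$\Res'S_{w^{-1}}=S_{(w')^{-1}}\otimes S_{(w'')^{-1}}$. By~\eqref{copQ}, $\ch$ is
comultiplicative. Hence $\ch$ and $\phi^{-1}\circ\ch$ are Hopf isomorphisms.
Finally, $P_v^\iota\simeq e_{v^{-1}}A_n$, and
$\dim e_{v^{-1}}A_ne_w=C^{(n)}(w,v^{-1})=\langle\Pp_w,\Pp_v\rangle$.
\end{proof}

\section{Obstructions}

We now show that the two departures from the classical setting
in~\eqref{derived} are not defects of our particular tower. In this Section,
$(B_n)$ is an arbitrary tower, and $k_n$ is the number of simple $B_n$-modules.

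\subsection{The number of simple modules}

\begin{thm}
\label{bound}
Assume that each $B_{m+n}$ is a projective left $B_m\otimes B_n$-module, and that
induction and restriction make $\KK$ a bialgebra. Let $r=k_1$. Then, for
$n\ge1$,
\begin{equation}
k_n\le r\,(k_0+\cdots+k_{n-1})\,,\qquad\text{so that}\qquad
k_n\le r(r+1)^{n-1}\,.
\end{equation}
The same conclusion holds if the tower is exact and induction and restriction
make $\GG$ a bialgebra.
\end{thm}

Equality holds for the $0$-Hecke algebras when $r=1$, and for the
$0$-Ariki-Koike-Shoji algebras~\cite{HNT3} in general. The commutation relation
used below is the one which produces dual graded graphs from Hopf algebras
(see~\cite[Section 3]{BLL}), and the computation of the trace is classical for
differential posets~\cite{St}. What we add is the remark that the diagonal
entries cannot vanish.

\begin{proof}
Let $p_1,\dots,p_r$ be the classes of the indecomposable projective
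$B_1$-modules. Define operators on $\KK$ by $U_ix=xp_i$ and
\[
\Res_{B_{n-1}\otimes B_1}x=\sum_iD_i(x)\otimes p_i\qquad(x\in\KK_n,\ n\geq 1)\,,
\]
with $D_i=0$ on $\KK_0$. As $p_i$ is primitive, the identity
$\Delta(xp_i)=\Delta(x)\Delta(p_i)$ gives $D_iU_i=U_iD_i+1$. Set
$\tau_n=\sum_i\tr(U_iD_i\,|\,\KK_n)$. Then $\tau_0=0$ and
\[
\tau_n=\sum_i\tr(D_iU_i\,|\,\KK_{n-1})=\tau_{n-1}+r\,k_{n-1}\,,
\]
so that $\tau_n=r(k_0+\cdots+k_{n-1})$.

In the basis of indecomposable projective modules, the matrices of $U_i$ and
$D_i$ have nonnegative integer entries. Let $P$ be such a $B_n$-module, with top
$S$. Choose a simple quotient of the restriction of $S$ to $B_{n-1}\otimes B_1$.
Let $P'\otimes P''$ be its projective cover, with $[P'']=p_i$. The module
$\Res P$ is projective and maps onto this quotient, so it has $P'\otimes P''$ as
a summand. On the other hand,
\[
\Hom(\Ind(P'\otimes P''),S)=\Hom(P'\otimes P'',\Res S)\ne0\,,
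\]
so $P$ is a summand of $\Ind(P'\otimes P'')$. The diagonal entry of $U_iD_i$ at
$P$ is therefore at least $1$. Hence $k_n\le\tau_n$, and the second inequality
follows by induction.

For the last assertion, pair a projective right module $R$ with a left module
$M$ by $\dim R\otimes_{B_n}M$. This pairing is perfect. It makes the restriction
and the induction of $R$ adjoint to the induction and the restriction of $M$.
So the group $\KK$ of the opposite tower is the dual bialgebra of $\GG$, and the
first part applies to it.
\end{proof}

\begin{cor}
\label{nohopf}
Under either set of assumptions of Theorem~\ref{bound}, the Grothendieck
bialgebra is not isomorphic, as a graded bialgebra, to $\PBT$, $\FQSym$, $\FSym$,
or to one of their duals.
\end{cor}

\begin{proof}
One would have $r=1$, hence $k_3\le4$ and $k_4\le8$. But $\dim\PBT_3=5$,
$\dim\FQSym_3=6$ and $\dim\FSym_4=10$.
\end{proof}

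\begin{note}
\label{twist}
Derived induction does not remove this obstruction for $\PBT$. Assume that the
$B_n$ have finite global dimension, that $k_1=1$ and $k_2=2$, and that derived
induction and \emph{ordinary} restriction make $\GG$ a bialgebra. The class of
the simple $B_1$-module $S$ is an integer multiple of the class of its
projective cover, so $B_1$ is semisimple. Both indecomposable projective
$B_2$-modules occur in $\Ind(S\otimes S)$, whose restriction to $B_1\otimes B_1$
has length $2$. So they are simple, and $B_2$ is semisimple. Thus restriction
preserves projective modules in degrees $n\le3$, and $\KK$ can be identified with
$\GG$. The above proof applies in these degrees, and gives $k_3\le4$.
\end{note}

\subsection{The two induction products}

We now disregard the coproducts, and only ask for the two products.

\begin{thm}
\label{twoprod}
No exact tower has both of the following properties.
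\begin{enumerate}
\item[(K)] The indecomposable projective $B_n$-modules can be indexed by
$\Can_n$, in such a way that their classes in $\KK$ multiply like the $\Pp_w$.
\item[(G)] The simple $B_n$-modules can be indexed by $\Can_n$, in such a way
that their classes in $\GG$ multiply like the $\Qq_w$.
\end{enumerate}
\end{thm}

No relation is assumed between the two indexings, and nothing is assumed on the
dimensions or on the Cartan matrices. The proof uses three lemmas, in which we
suppose that such a tower is given.

We index all modules according to (G). Let $V_w$ be the simple left module
indexed by $w$. Let $\Pi_w$ be the indecomposable projective \emph{right} module
whose top is the dual $V_w^*$. There is only one index in degree $1$, and we
omit the corresponding tensor factors. For $w\in\Can_n$ with $n\geq 2$, define
multisets $\LL(w)$ and $\RR(w)$ by
\begin{equation}
\Delta_{n-1,1}\Pp_w=\sum_{u\in\LL(w)}\Pp_u\otimes\Pp_1\,,\qquad
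\Delta_{1,n-1}\Pp_w=\sum_{u\in\RR(w)}\Pp_1\otimes\Pp_u\,,
\end{equation}
where $\Delta_{i,j}$ is the component of bidegree $(i,j)$. They are obtained by
erasing the last or the first letter in the class of $w$. For $n=4$, they are
listed in Section~\ref{tables}.

\begin{lem}
\label{lm}
Let $w\in\Can_n$, $n\ge 2$.
\begin{enumerate}
\item[(i)] The restrictions of $\Pi_w$ to $B_{n-1}\otimes B_1$ and to
$B_1\otimes B_{n-1}$ are $\bigoplus_{u\in\LL(w)}\Pi_u$ and
$\bigoplus_{u\in\RR(w)}\Pi_u$.
\item[(ii)] The restrictions of $V_w$ to these two algebras are simple modules
$V_{\lambda(w)}$ and $V_{\mu(w)}$. One has $\lambda(w)\in\LL(w)$ and
$\mu(w)\in\RR(w)$, and $\lambda\mu(w)=\mu\lambda(w)$ if $n\ge3$.
\item[(iii)] There are bijections $\theta:\Can_n\to\Can_n$ such that
$\theta\lambda(w)=\theta(w)|_{[1,n-1]}$ and $\theta\mu(w)=\theta(w)|_{[2,n]}$.
\end{enumerate}
\end{lem}

\begin{proof}
By exactness, the restriction of $\Pi_w$ to $B=B_i\otimes B_{n-i}$ is projective.
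The multiplicity of $\Pi_u\otimes\Pi_v$ in it is
$\dim\Pi_w\otimes_B(V_u\otimes V_v)$, which is the multiplicity of $V_w$ in
$\Ind(V_u\otimes V_v)$. By (G), this is the coefficient of $\Pp_u\otimes\Pp_v$ in
$\Delta\Pp_w$, whence (i).

Let $\theta(w)$ be the index, according to (K), of the projective cover of $V_w$.
By Frobenius reciprocity, the multiplicity of $V_u\otimes V_v$ in $\Res V_w$ is
the coefficient of $\Pp_{\theta(w)}$ in $\Pp_{\theta(u)}\Pp_{\theta(v)}$.
By~\eqref{prodP}, $\Res V_w$ is then simple, and (iii) holds. As $\Res\Pi_w$ maps
onto $\Res V_w^*$, it has the projective cover of the latter as a summand. So
$\lambda(w)\in\LL(w)$ and $\mu(w)\in\RR(w)$. Finally, $\lambda\mu(w)$ and
$\mu\lambda(w)$ both index the restriction of $V_w$ to
$B_1\otimes B_{n-2}\otimes B_1$.
\end{proof}

Replacing each letter $i$ by $n+1-i$ sends the class of a tree to the class of
its mirror image, and commutes with standardized deconcatenation. So the mirror
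symmetry of trees induces an automorphism of the algebra $\PBT^*$, which permutes
the $\Qq_w$ and exchanges $\Qq_{12}$ and $\Qq_{21}$. Changing the indexing (G) by
this symmetry if necessary, we may assume that $\theta$ is the identity on
$\Can_2$.

\begin{lem}
\label{deg4}
One has $\lambda(4123)=312$ and $\mu^{-1}(312)\subseteq\{3412,4312\}$.
\end{lem}

\begin{proof}
In degree $3$, all classes but that of $312$ are singletons, so
Lemma~\ref{lm}(ii) determines $\lambda$ and $\mu$ on them. Among the pairs
$(w|_{[1,2]},w|_{[2,3]})$ for $w\in\Can_3$, the pair $(21,12)$ occurs twice, for
$213$ and $231$, and the three other pairs occur once. By Lemma~\ref{lm}(iii), we
get
\[
\begin{array}{c|ccccc}
w&123&213&231&312&321\\ \hline
\lambda(w)&12&21&12&21&21\\
\mu(w)&12&12&21&12&21
\end{array}
\]
with $\theta(123)=123$ and $\theta(\{213,312\})=\{213,231\}$.

In degree $4$, we shall use three consequences of~\eqref{prodP}. Exactly two
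canonical permutations restrict to $213$ on $[1,3]$, namely $2134$ and $4213$.
Exactly three restrict to $213$ on $[2,4]$, namely $3124$, $3214$ and $3241$.
Only $1234$ restricts to $123$ on both intervals.

Both $\lambda(4123)$ and $\mu(4123)$ lie in $\{123,312\}$. Hence
$\lambda\mu(4123)=\mu\lambda(4123)=12$, which forces $\mu(4123)=123$. The pair
$(\lambda,\mu)=(123,123)$ occurs only once, and it is taken by $1234$. So
$\lambda(4123)=312$.

As $\LL(3124)=\LL(4231)=\{312\}$, the fiber $\lambda^{-1}(312)$ has at least three
elements. Hence $\theta(312)\ne213$, so $\theta(213)=213$, and $\mu^{-1}(213)$ has
three elements. The only $w$ such that $213\in\RR(w)$ are $2314$, $3124$, $3214$
and $4213$. Since $\lambda\mu(3124)=\mu(312)=12$, we have $\mu(3124)\ne213$.
Therefore $\mu(4213)=213$.

The only $w$ such that $312\in\RR(w)$ are $3412$, $4123$, $4213$ and $4312$, and
we have just excluded $4123$ and $4213$.
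\end{proof}

\begin{lem}
\label{deg5}
There exists $z\in\Can_5$ such that $\mu(z)=4123$ and $2134\in\LL(z)$.
\end{lem}

\begin{proof}
Let $M=\Pi_{52134}$. The class of $52134$ is $\{21354,21534,25134,52134\}$, so
that $\LL(52134)=\{2134,4213\}$ and $\RR(52134)=\{4123,2134\}$. We can thus write
\begin{align*}
M&=M_1\oplus M_2\quad\text{over $B_4\otimes B_1$,}&
M_1&\simeq\Pi_{2134}\,,& M_2&\simeq\Pi_{4213}\,,\\
M&=N_1\oplus N_2\quad\text{over $B_1\otimes B_4$,}&
N_1&\simeq\Pi_{4123}\,,& N_2&\simeq\Pi_{2134}\,.
\end{align*}
Let $p:M\to M_1$ and $q:M\to N_1$ be the projections. Over
$H=B_1\otimes B_3\otimes B_1$, Lemma~\ref{lm}(i) gives
\[
M_1\simeq\Pi_{123}\,,\quad M_2\simeq\Pi_{213}\oplus\Pi_{312}\,,\qquad
N_1\simeq\Pi_{123}\oplus\Pi_{312}\,,\quad N_2\simeq\Pi_{213}\,.
\]
Let $\chi:M\to V_{123}^*$ be a nonzero $H$-linear map. It vanishes on $M_2$ and on
$N_2$, so $\chi=\chi p=\chi q$.

Choose a primitive idempotent $\varepsilon$ of $B_1\otimes B_4$ and a generator $y$
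of $N_1$ such that $y=y\varepsilon$. Write $\varepsilon$ as a sum of primitive
orthogonal idempotents $\varepsilon_j$ of $B_5$. Since $y=\sum_jq(y\varepsilon_j)$,
some $q(y\varepsilon_j)$ is outside the radical of $N_1$, and so generates $N_1$.
Define $z$ by $\varepsilon_jB_5\simeq\Pi_z$, and let $f:\varepsilon_jB_5\to M$ be
the map $b\mapsto yb$. Then $qf$ is onto. Moreover $\varepsilon$ does not kill the
top of $\varepsilon_jB_5$, whose restriction to $B_1\otimes B_4$ is simple. Hence
$\mu(z)=4123$.

As $qf$ is onto, $\chi pf=\chi qf\ne0$. The $H$-module $M_1$ has a unique maximal
submodule, which is the kernel of $\chi$ on $M_1$. So $pf$ is onto. This map is
$B_4\otimes B_1$-linear and $M_1$ is projective. Therefore $\Pi_{2134}$ is a
summand of the restriction of $\Pi_z$, that is, $2134\in\LL(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twoprod}]
Let $z$ be as in Lemma~\ref{deg5}. Then $\mu\lambda(z)=\lambda(4123)=312$, so
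$\lambda(z)$ is $3412$ or $4312$ by Lemma~\ref{deg4}. Thus $\LL(z)$ contains $2134$
and one of these two permutations.

Erasing the root from the linear extensions of a tree gives all the shuffles of
the linear extensions of its two subtrees. So $\sum_{u\in\LL(z)}\Pp_u$ is the
product of the $\Pp$'s of the subtrees of $z$. Let $m$ be the size of the left
one. By~\eqref{prodP}, all the elements of $\LL(z)$ have the same restriction to
$[1,m]$, and the same restriction to $[m+1,4]$. They therefore agree on $[1,2]$ if
$m\ge2$, and on $[2,4]$ if $m\le1$. But the restrictions of $2134$ to these two
intervals are $21$ and $123$. Those of $3412$ are $12$ and $231$, and those of
$4312$ are $12$ and $321$. This is a contradiction.
\end{proof}

\begin{cor}
\label{notexact}
Let a tower have indecomposable projective modules $P_w$, with tops $S_w$, such
that the $[P_w]$ multiply like the $\Pp_w$ and the multiplicity of $S_v$ in $P_w$
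is $C^{(n)}(w,v)$. Then this tower is not exact.
\end{cor}

\begin{proof}
If it were, the Cartan map $\KK\to\GG$ would be a ring isomorphism. By the
computation~\eqref{ch}, the $[S_w]$ would multiply like the $\Qq_{w^{-1}}$, and
both (K) and (G) would hold.
\end{proof}

\section{Conclusion}

The conjectures of~\cite{HNT} hold, but their analogy with the $0$-Hecke algebras
cannot be pushed to the end. Theorem~\ref{hopf} recovers the whole Hopf algebra
$\PBT$ at the price of a derived induction and of a twisted restriction. By
Corollary~\ref{notexact} and Note~\ref{twist}, each of these is necessary even
when the other one is allowed.

Two questions remain. Quivers with as few arrows as possible were computed
in~\cite{HNT} for $n\le6$. We make no claim of minimality for our algebras, and
do not know whether the minimal quivers fit into a tower. It would also be
interesting to classify the towers for which Theorem~\ref{bound} is an equality.
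For $\dim B_1=1$, the conjecture of~\cite{BLL} predicts that only the $0$-Hecke
algebras occur.

\section{Tables}
\label{tables}

For each $w\in\Can_4$, the table gives the other elements $\sigma$ of its
sylvester class, each followed by $t(\sigma)$ in parentheses. These targets are
the composition factors of the radical of $P_w$, in agreement with the matrix
$C^{(4)}$ of~\cite{HNT}. The last two columns are those used in Section~5.2.

\[
\begin{array}{c|l|l|l}
w&\sigma\ (t(\sigma))&\LL(w)&\RR(w)\\ \hline
1234& &123&123\\
2134& &213&123\\
2314& &231&213\\
2341& &123&231\\
3124&1324\ (2314)&312&123,\ 213\\
3214& &321&213\\
3241& &213&231\\
3412&1342\ (2341),\ \ 3142\ (3241)&123,\ 213,\ 231&231,\ 312\\
3421& &231&321\\
4123&1243\ (2341),\ \ 1423\ (3412)&123,\ 312&123,\ 312\\
4213&2143\ (3241),\ \ 2413\ (3412)&213,\ 231,\ 321&213,\ 312\\
4231&2431\ (3421)&312&231,\ 321\\
4312&1432\ (3421),\ \ 4132\ (4231)&312,\ 321&312,\ 321\\
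4321& &321&321
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{AT} F. Aliniaeifard and N. Thiem, \emph{A categorification of the
Malvenuto--Reutenauer algebra via a tower of groups}, arXiv:1909.01418.

\bibitem{BLL} N. Bergeron, T. Lam and H. Li, \emph{Combinatorial Hopf algebras
and towers of algebras -- dimension, quantization and functoriality},
arXiv:0903.1381.

\bibitem{BL} N. Bergeron and H. Li, \emph{Algebraic structures on Grothendieck
groups of a tower of algebras}, arXiv:math/0612170.

\bibitem{DHST} T. Denton, F. Hivert, A. Schilling and N. M. Thi\'ery, \emph{On
the representation theory of finite $\mathcal J$-trivial monoids}, S\'em.
Lothar. Combin. 64 (2011), B64d.

\bibitem{HNT2} F. Hivert, J.-C. Novelli and J.-Y. Thibon, \emph{Sur quelques
propri\'et\'es de l'alg\`ebre des arbres binaires}, C. R. Math. Acad. Sci.
Paris 337 (2003), 565--568.

\bibitem{HNT} F. Hivert, J.-C. Novelli and J.-Y. Thibon, \emph{The algebra of
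binary search trees}, Theoret. Comput. Sci. 339 (2005), 129--165;
arXiv:math/0401089.

\bibitem{HNT3} F. Hivert, J.-C. Novelli and J.-Y. Thibon, \emph{Yang-Baxter
bases of $0$-Hecke algebras and representation theory of
$0$-Ariki-Koike-Shoji algebras}, arXiv:math/0506546.

\bibitem{HT} S. Huang and D. Tamari, \emph{Problems of associativity: a simple
proof for the lattice property of systems ordered by a semi-associative law},
J. Combin. Theory Ser. A 13 (1972), 7--13.

\bibitem{KT} D. Krob and J.-Y. Thibon, \emph{Noncommutative symmetric functions
IV: quantum linear groups and Hecke algebras at $q=0$}, J. Algebraic Combin. 6
(1997), 339--376.

\bibitem{LR} J.-L. Loday and M. O. Ronco, \emph{Hopf algebra of the planar binary
trees}, Adv. Math. 139 (1998), 293--309.

\bibitem{St} R. P. Stanley, \emph{Differential posets}, J. Amer. Math. Soc. 1
(1988), 919--961.

\bibitem{V1} A. Virmaux, \emph{Partial categorification of Hopf algebras and
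representation theory of towers of $\mathcal J$-trivial monoids}, FPSAC 2014,
DMTCS Proc. AT (2014), 741--752.

\bibitem{V2} A. Virmaux, \emph{Th\'eorie des repr\'esentations combinatoire de
tours de mono\"{\i}des: application \`a la cat\'egorification et aux fonctions
de parking}, Th\`ese, Universit\'e Paris-Saclay, 2016.

\end{thebibliography}

\end{document}
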